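\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\ep{\varepsilon}
\newcommand\EE{\mathcal{E}}
\newcommand\MM{\mathcal{M}}
\newcommand\WW{\mathcal{W}}
\newcommand\RR{\mathcal{R}}
\newcommand\Av{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Total loss of energy for supercritical wave equations:\\ weak and variational solutions under a small force}
\author{Claude}
\date{Autonomous unpublished manuscript}

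\begin{document}
\maketitle

\begin{abstract}
We give a negative answer to the problem of energy conservation for the \emph{nonhomogeneous} defocusing wave equation, in every dimension $n\geq3$ and for every supercritical power. For suitable smooth data and a force that is arbitrarily small in $L^1_tL^2_x$, the classical solution concentrates all of its energy at one point in finite time. As a consequence, \emph{no} weak solution of this Cauchy problem satisfies the energy identity. The minimizers of De Giorgi's functionals converge to a solution that vanishes identically from that time on. In high dimension the force is square integrable, so the variational solutions of L.~Tentarelli and P.~Tilli (\cite{TT}) can lose all their energy.
\end{abstract}

\noindent{\small AMS Subject Classification: 35L71, 35B44, 35D30, 49J45.}
\smallskip

\noindent{\small Keywords: supercritical wave equations, energy identity, De Giorgi conjecture, resonant interactions.}

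\section{Introduction}

This paper concerns the energy balance for the Cauchy problem
\begin{equation}\label{eq-wave}
 w''=\Delta w-|w|^{p-2}w+f(t,x),\qquad (t,x)\in\R^+\times\R^n,
\end{equation}
\begin{equation}\label{eq-ic}
 w(0)=w_0,\qquad w'(0)=w_1,
\end{equation}
where $w$ is real valued and the exponent is \emph{supercritical}:
\begin{equation}\label{eq-super}
 n\geq3,\qquad p>\frac{2n}{n-2}.
\end{equation}
Global weak solutions of finite energy have been available since the work of Segal, Lions and Strauss (\cite{segal,lions,strauss}). De Giorgi (\cite{degiorgi}) conjectured that they can be obtained as limits of minimizers of convex functionals in space-time. For $f=0$ this was proved, up to subsequences, by Serra and Tilli (\cite{ST1,ST2}; see also \cite{stefanelli}). Tentarelli and Tilli (\cite{TT}; see also \cite{MP}) included a force by minimizing, under the conditions \eqref{eq-ic},
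\begin{equation}\label{eq-funz}
 F_\ep(w):=\int_0^\infty\!\!\int_{\R^n}e^{-t/\ep}\Big(\frac{\ep^2}{2}|w''|^2+\frac12|\nabla w|^2+\frac1p|w|^p-f_\ep w\Big)\,dx\,dt,
\end{equation}
where $f_\ep$ approximates $f$. The limits of the minimizers as $\ep\downarrow0$ are called \emph{variational solutions}.

A smooth solution satisfies the energy identity
\begin{equation}\label{eq-enid}
 \EE_w(t)=\EE_w(0)+\int_0^t(f,w')\,d\tau,\qquad
 \EE_w:=\int_{\R^n}\Big(\frac12|w'|^2+\frac12|\nabla w|^2+\frac1p|w|^p\Big)dx,
\end{equation}
whereas the above constructions only give an inequality. Whether \eqref{eq-enid} holds for weak solutions is an old problem, which is raised for variational solutions in \cite[Section 2]{TT}. Even if some weak solutions violate \eqref{eq-enid}, one could hope that minimization selects a good one, or at least that a good one always exists.

We show in Theorem~\ref{result} that both hopes fail throughout the range \eqref{eq-super}. We construct a solution which is smooth up to a time $T$, with energy as close to $1$ as we please, and which is \emph{identically zero} for $t\geq T$. The force is arbitrarily small in $L^1(\R^+;L^2)$, so its work cannot account for the loss. Every weak solution that obeys the energy inequality coincides with this one on $[0,T]$, and the minimizers of \eqref{eq-funz} converge to it for all times.

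The range \eqref{eq-super} is the natural one. For smaller $p$ the homogeneous problem is globally well posed in the energy space, and in the critical case the heart of the proof is that energy does not concentrate (\cite{grillakis,SS}). In the supercritical case, strong instabilities were found in \cite{lebeau,IMM}. Blow-up from smooth data, with $f=0$, was obtained for certain systems in \cite{tao1}, and recently for the scalar equation, for certain powers in dimensions $n\geq4$, in \cite{CIP,SWZ}. Blow-up by itself does not imply a loss of energy: in \cite{CIP}, for instance, the energy in the backward light cone tends to zero. We also mention the nonuniqueness result of \cite{QZ}, which deals with H\"older continuous solutions and a quadratic derivative nonlinearity.

To see where \eqref{eq-super} comes in, consider a wave packet of diameter $h$, frequency $K$ and amplitude $A$. It has unit energy if $A^2K^2h^n=1$, and the nonlinearity affects it in a time of order $h$ if $A^{p-2}h=K$. These relations give $K=h^{-\omega_0}$, where
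\begin{equation}\label{eq-omega0}
 \omega_0:=\frac{n(p-2)-2}{2(p-1)},
\end{equation}
and $\omega_0>1$ is equivalent to \eqref{eq-super}. Thus a small packet contains very many wavelengths, and geometric optics becomes more accurate as the packet shrinks. We shall halve its volume infinitely many times, doubling its frequency when needed, with summable errors.

A small force cannot do this by acting on the packet directly. Instead it creates, and later removes, a \emph{pump}: a wave of large amplitude, much lower frequency and negligible energy, which crosses the packet head on. Inside the pump the packet obeys an effective equation with a quadratic nonlinearity, whose coefficient we can prescribe (Section~\ref{sec-pump}). We can therefore switch on any one resonant interaction of three waves, and a bounded number of these suffices to put one half of the packet on top of the other (Sections~\ref{sec-three} and~\ref{sec-stage}). The loss is irreversible for variational solutions because, as $t\uparrow T$, energy and momentum become equal. We prove that in De Giorgi's scheme their difference can only increase through the action of the force, and this difference controls the potential energy.

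Several ingredients have a history. The expansions are those of weakly nonlinear geometric optics (\cite{HMR,JMR}). The explicit solution of the three-wave system, and the idea of restoring a resonance by modulating the quadratic coefficient, come from nonlinear optics (\cite{ABDP}). Chains of interactions that move energy to high frequencies appear in \cite{CKSTT,tao2}. Finally, external forces have been used in fluid mechanics to produce anomalies in the energy balance (\cite{CL,BD}) and nonuniqueness (\cite{ABC}, where the force is also in $L^1_tL^2_x$).

\bigskip
\noindent\textbf{Remark on Notation.} For functions of $(t,x)$ a prime stands for $\partial_t$. The symbols $\|\cdot\|$ and $(\cdot\,,\cdot)$ refer to $L^2=L^2(\R^n)$. We set $g(u)=|u|^{p-2}u$, $G(u)=|u|^p/p$, $\T=\R/2\pi\mathbb Z$ and $x=(x_1,y)$ with $y\in\R^{n-1}$. Up to Section~\ref{sec-ab}, constants $C$ depend only on $n$ and $p$, and $a\asymp b$ means $a/C\leq b\leq Ca$.

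\section{Functional setting and main results}

Let $\mathrm W:=H^1(\R^n)\cap L^p(\R^n)$ and $f\in L^1(\R^+;L^2)$.

\begin{definition}
A \emph{weak solution} is a distributional solution $u$ of \eqref{eq-wave}--\eqref{eq-ic} such that $(u,u')\in L^\infty_{\rm loc}([0,\infty);\mathrm W\times L^2)$. We always take the representative for which $(u,u')$ is weakly continuous. It is \emph{admissible} if
\begin{equation}\label{eq-enineq}
 \EE_u(t)\leq\EE_u(0)+\int_0^t(f,u')\,d\tau
\end{equation}
for a.e.\ $t>0$, and hence, by lower semicontinuity, for every $t$.
\end{definition}

Besides \eqref{eq-enid}, smooth solutions satisfy the momentum identity
\begin{equation}\label{eq-momid}
 \MM_u(t)=\MM_u(0)-\int_0^t(f,\partial_1u)\,d\tau,\qquad \MM_u:=-(u',\partial_1u).
\end{equation}
Observe that
\begin{equation}\label{eq-diff}
 \EE_u-\MM_u=\int_{\R^n}\Big(\frac12|u'+\partial_1u|^2+\frac12|\nabla_yu|^2+G(u)\Big)dx.
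\end{equation}
In \eqref{eq-funz} we allow any approximation of the force of the following kind.

\begin{assumption}\label{ass-f}
The function $f_\ep\in L^2(\R^+;L^2)$ vanishes for $t\notin[\sqrt\ep,1/\sqrt\ep]$. As $\ep\downarrow0$, $f_\ep\to f$ in $L^1(\R^+;L^2)$ and $\ep\int_0^\infty\|f_\ep\|^2dt\to0$.
\end{assumption}

\noindent Such families always exist, by truncation. If $f\in L^2(\R^+;L^2)$ vanishes for large $t$, the approximation used in \cite[Lemma 6.1]{TT} is one of them.

\begin{theorem}\label{result}
Assume \eqref{eq-super} and let $\eta\in(0,1)$. There exist $T>0$, data $w_0,w_1\in C_0^\infty(\R^n)$ of energy $1$, and a force $f$, of class $C^1$ for $t<T$ and zero for $t\geq T$, such that $\int_0^T\|f\|\,dt\leq\eta$ and the following hold.
\begin{itemize}
\item[(a)] \textbf{Extinction}. There is an admissible weak solution $w$ which, for $t<T$, is of class $C^\infty$ and supported in $\{|x|\leq2(T-t)\}$, and which satisfies
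\[
 \big|\sqrt{\EE_w(t)}-1\big|\leq\eta\quad\text{for }t<T,\qquad w(t)=0\quad\text{for }t\geq T.
\]
Moreover, $\EE_w(t)-\MM_w(t)\to0$ as $t\uparrow T$.
\item[(b)] \textbf{Integrability of the force}. $f\in L^q(\R^+;L^2)$ for some $q=q(n,p)>1$. For every $p>2$ there is $n_0(p)$ such that one can take $q=2$ when $n\geq n_0(p)$.
\item[(c)] \textbf{Failure of the energy identity}. Every admissible weak solution coincides with $w$ on $[0,T]$ and has zero energy at time $T$. No weak solution satisfies \eqref{eq-enid} for all $t\in[0,T]$.
\item[(d)] \textbf{Failure of the momentum identity}. Every admissible weak solution violates \eqref{eq-momid} at every $t\geq T$.
\item[(e)] \textbf{Variational solutions}. Under Assumption~\ref{ass-f}, the whole family of minimizers $w_\ep$ of $F_\ep$, subject to \eqref{eq-ic}, converges to $w$ weakly in $H^1_{\rm loc}([0,\infty);L^2)$.
\end{itemize}
\end{theorem}

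\begin{remark}
By (e), the variational solution violates \eqref{eq-enid} at every $t\geq T$: the left-hand side is $0$ and the right-hand side is at least $(1-\eta)^2$. By (d), no weak solution at all satisfies both \eqref{eq-enid} and \eqref{eq-momid} for almost every $t$.
\end{remark}

\begin{remark}
The force is singular at the point $(T,0)$, and our construction does not dispense with it. We make no claim on the case $f=0$. The square integrable setting of \cite{TT} is reached only for $n\geq n_0(p)$, and we have not tried to optimize $n_0$.
\end{remark}

The construction is carried out in the null coordinates
\begin{equation}\label{eq-null}
 s=\frac{t+x_1}2,\qquad z=t-x_1,\qquad X=(z,y),\qquad L:=\partial_t^2-\Delta=2\partial_s\partial_z-\Delta_y,
\end{equation}
for which $dt\,dx=ds\,dX$. The variable $s$ plays the role of time.

\section{A preliminary tool: the pump}\label{sec-pump}

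The pump is a periodic function of a fast variable $\theta$, proportional to $s$. In the region $|z|<2Z_1$, where the packet lies, it stays close to a prescribed step function $\bar\psi$. Outside this region it evolves according to the nonlinear equation, while being slowly turned off.

\begin{proposition}\label{prop-pump}
There exist $m_0,\beta>0$, depending only on $p$, with the following property. For $\sigma\in\{0,1\}$ and $\kappa\in\mathbb N$ there are $\bar\psi:\T\to\{\pm1,\pm2\}$ and Lipschitz functions $H_0,H_1,H_2$ on $\T$ such that $|H_l|\leq C/\kappa$ and
\begin{equation}\label{eq-H}
 g(\bar\psi)=H_0',\qquad g'(\bar\psi)=m_0+H_1',\qquad \tfrac12g''(\bar\psi)=\sigma\beta\cos\theta+H_2'.
\end{equation}
If moreover $a>0$, $Z\geq2Z_1\geq2$ and $\kappa\geq C(1+aZ_1)^2$, there is a Lipschitz function $\Phi(z,\theta)$ on $\R\times\T$, supported in $\{|z|\leq2Z\}$, such that:
\begin{itemize}
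\item[(i)] for $|z|<2Z_1$ one has $2\Phi_{z\theta}+ag(\bar\psi)=0$, $|\Phi|\leq3$ and $\|\Phi(z,\cdot)-\bar\psi\|_{L^2(\T)}\leq C\kappa^{-1/2}$;
\item[(ii)] the $L^2$ norm of $2\Phi_{z\theta}+ag(\Phi)$ on $\{|z|>2Z_1\}$ is at most $C\kappa^2Z^{-1/2}$;
\item[(iii)] $|\Phi|+|\Phi_z|+|\Phi_{z\theta}|\leq C\kappa^{2p}$ on $\R\times\T$.
\end{itemize}
\end{proposition}

The proof requires a lemma. For $\psi\in C(\T)$, let $\Pi\psi$ be the unique function which differs from $\psi$ by a constant and satisfies $\int_\T g(\Pi\psi)=0$. Since $g$ is increasing,
\begin{equation}\label{eq-Pi}
 \|\Pi\psi-\Pi\tilde\psi\|_\infty\leq2\|\psi-\tilde\psi\|_\infty.
\end{equation}

\begin{lemma}\label{lem-profile}
Let $\psi$ be Lipschitz on $\T$ with $|\psi'|\leq\Lambda$. The equation $2\Psi_{z\theta}+g(\Psi)=0$ has a solution on $\R\times\T$ with $\Psi(0,\cdot)=\Pi\psi$ and
\[
 |\Psi|+\|\Psi_\theta(z,\cdot)\|_{L^2(\T)}\leq C\Lambda,\qquad|\Psi_z|\leq C\Lambda^{p-1},\qquad|\Psi_\theta|\leq\Lambda+C\Lambda^{p-1}|z|.
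\]
\end{lemma}

\begin{proof}
We take $V=\Psi_\theta$ as the unknown, in the space of $L^2(\T)$ functions with zero mean, and we put $\Psi=\Pi\partial_\theta^{-1}V$. By \eqref{eq-Pi}, $V_z=-\frac12g(\Psi)$ is an ODE in this space with a locally Lipschitz right-hand side. Since
\[
 \frac d{dz}\int_\T V^2=-\int_\T\partial_\theta G(\Psi)=0,
\]
the solution is global. As $\Psi(z,\cdot)$ vanishes somewhere, $|\Psi|\leq C\Lambda$. The other bounds follow from the ODE and \eqref{eq-Pi}.
\end{proof}

From now on $\zeta$ is a fixed smooth function with $0\leq\zeta\leq1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

\begin{proof}[Proof of Proposition~\ref{prop-pump}]
Let $\pi_+$ be the probability measure on $\{1,-2\}$ with weights proportional to $2^{p-1}$ and $1$, and let $\pi_-$ be its reflection. Then
\[
 \int g\,d\pi_\pm=0,\qquad\int g'\,d\pi_\pm=:m_0>0,\qquad\frac12\int g''\,d\pi_\pm=:\pm\beta,
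\]
and $\beta>0$ because $2^{p-1}>2^{p-3}$. Divide $\T$ into $\kappa$ equal arcs. On each arc, let $\bar\psi$ be a step function with at most four pieces and with distribution $\frac{1+\xi}2\pi_++\frac{1-\xi}2\pi_-$, where $\xi$ is the mean of $\sigma\cos\theta$ on the arc. The functions $H_l'$ defined by \eqref{eq-H} are bounded and have zero mean on each arc. This gives $|H_l|\leq C/\kappa$.

Let $\psi_0$ be a mollification of $\bar\psi$ at scale $\kappa^{-2}$. Then $|\psi_0|\leq2$, $|\psi_0'|\leq C\kappa^2$, and $\psi_0=\bar\psi$ outside a set of measure $C/\kappa$. Hence $\int g(\psi_0)=O(1/\kappa)$. Since $\int g'(\psi_0+c)\geq1/C$ for $|c|\leq1/2$, it follows that $|\Pi\psi_0-\psi_0|\leq C/\kappa$. For $|z|\leq2Z_1$ we set
\[
 \Phi(z,\cdot):=\Pi\big(\psi_0-\tfrac12azH_0\big),
\]
and (i) follows from \eqref{eq-Pi} and $aZ_1\leq\sqrt\kappa$. Let $\Psi^\pm$ be given by Lemma~\ref{lem-profile}, with data $\Phi(\pm2Z_1,\cdot)$ and $\Lambda=C\kappa^2$. For $\pm z\geq2Z_1$ we set
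\[
 \Phi(z,\theta):=\zeta(z/Z)\,\Psi^\pm\Big(a\int_{\pm2Z_1}^z\zeta(\xi/Z)^{p-2}d\xi,\ \theta\Big).
\]
By the homogeneity of $g$, here $2\Phi_{z\theta}+ag(\Phi)=2Z^{-1}\zeta'(z/Z)\Psi^\pm_\theta$. The bounds of the lemma now give (ii) and (iii).
\end{proof}

\section{The three-wave system}\label{sec-three}

In this section we work only with the envelopes of the waves. A \emph{mode} is a pair $(k,c)$, made of a wavenumber $k>0$ and a transverse velocity $c\in\R^{n-1}$. Its transport operator is
\[
 D_c:=\partial_s+\tfrac12|c|^2\partial_z+c\cdot\nabla_y.
\]

\begin{definition}
A \emph{step} consists of a compact interval $I$ and of at most four modes $(k_j,c_j)$ with smooth envelopes $b_j:I\times\R^n\to\mathbb C$. It is either \emph{free} or \emph{active}. In a free step, the \emph{defects} are $e_j:=\sqrt{k_j}\,D_{c_j}b_j$. In an active step we require
\begin{equation}\label{eq-res}
 k_3=k_1+k_2,\qquad k_3c_3=k_1c_1+k_2c_2,
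\end{equation}
and that the support of $b_4$, if present, be disjoint from those of $b_1,b_2,b_3$. Given a coupling constant $\Gamma>0$, the defects are then $e_j:=\sqrt{k_j}\,(D_{c_j}b_j-i\gamma\mathcal Q_j)$, where
\[
 \gamma:=\frac{\Gamma}{2\sqrt{k_1k_2k_3}},\qquad(\mathcal Q_1,\dots,\mathcal Q_4):=(b_3\bar b_2,\ b_3\bar b_1,\ b_1b_2,\ 0).
\]
A \emph{program} is a finite sequence of steps on consecutive intervals, along which the envelope of each mode (zero when the mode is absent) is continuous in $s$.
\end{definition}

For small $\delta$ fix $\chi_\delta\in C_0^\infty(0,1)$ with values in $[0,1]$, equal to $1$ on $[\delta,1-\delta]$, and with $|\chi_\delta^{(l)}|\leq C\delta^{-l}$ for $l\leq2$. If $R$ is a rectangular box, $\chi_{R,\delta}$ denotes the product of copies of $\chi_\delta$ rescaled to the sides of $R$.

\begin{proposition}\label{prop-program}
Let $Q\subset\R^n$ be a box centered at $0$, with sides parallel to the axes and of lengths in $[1/2,1]$. Let $Q'$ be one of the two boxes obtained by bisecting a side. Let $\iota\in\{1,2\}$, $b^-\in\mathbb C$ with $|b^-|=1$, and $\delta'\in[\delta/2,\delta]$. If $\delta$ is small and $\delta^{-11}\leq\Gamma\leq\delta^{-15}$, there is a program on an interval $[0,S]$, with $1\leq S\leq C$ and at most $C$ steps, which
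\begin{itemize}
\item[] starts from the single mode $(1,0)$, with envelope $b^-\chi_{Q,\delta}$, and
\item[] ends with the single mode $(\iota(1+2\delta),0)$, with envelope $b^+\chi_{Q^+,\delta'}$.
\end{itemize}
Here $|b^+|^2=2/\iota$, and $Q^+$ is a translate of $Q'$ by a vector of length at most $C$. In every step:
\begin{itemize}
\item[(i)] $|I|\geq\delta^7$ and $\sum_j\|e_j\|_{L^2(I\times\R^n)}\leq C\sqrt\delta$;
\item[(ii)] $k_j\in[\delta,3]$, $|k_j-k_l|\geq\delta$ for $j\neq l$, $|c_j|\leq C/\delta$ and, if the step is active, $k_1k_2|c_1-c_2|^2\geq1/C$;
\item[(iii)] the envelopes are supported in $\{|z|\leq C\delta^{-2},\ y\in Y\}$, where $Y\subset\{|y|\leq C/\delta\}$ is a box with sides at least $1$ and volume at most $C/\delta$;
\item[(iv)] their $C^2$ norms are at most $C\delta^{-40}$.
\end{itemize}
\end{proposition}

\begin{proof}
By a \emph{block} we mean an envelope $b\chi_{R,\delta}$ in some mode, where $R$ is a translate of $Q'$ and the amplitude $b$ is a complex constant. We use three operations on blocks.

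\smallskip
\emph{Flight.} During a free step, of duration $\asymp1$, each block is translated with its own velocity $(|c|^2/2,c)$. This produces no defect.

\smallskip
\emph{Merging.} Let three modes satisfy \eqref{eq-res}. Suppose that their blocks occupy the same box $R$, with amplitudes $a_1,a_2,a_3$, where $|a_1|=|a_2|=1$ and either $a_3=0$ or $a_3=ia_1a_2$. Any other block is assumed to be at rest and disjoint from $R$, and is left unchanged. Put $(B,r_0)=(1,0)$ in the first case and $(B,r_0)=(\sqrt2,\operatorname{arsinh}1)$ in the second. Write $\chi=\chi_{R,\delta}$ and measure $s$ from the beginning of the operation. On an active step of duration $\tau=\delta^7$ we take
\[
 b_1=Ba_1\chi\sech r,\quad b_2=Ba_2\chi\sech r,\quad b_3=iBa_1a_2\chi\tanh r,\qquad r=r_0+\gamma B\chi s.
\]
These functions have the right initial values and solve $\partial_sb_j=i\gamma\mathcal Q_j$. Since $r\sech r$ is bounded, $|\nabla_Xb_j|\leq C/\delta$. With $|c_j|\leq C/\delta$, the defects therefore have norm at most $C\delta^{-3}\sqrt\tau=C\sqrt\delta$.

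At $s=\tau$ the envelopes differ from $(0,0,iBa_1a_2\chi)$ by at most $C\chi e^{-\gamma\chi\tau}\leq C/(\Gamma\tau)$. We remove this difference by linear interpolation, on a free step of duration $\tau$. The norm of the defects is at most $C\sqrt\delta+C\Gamma^{-1}\tau^{-3/2}\leq C\sqrt\delta$. The result is a single block on $R$, in the third mode, with amplitude of modulus $B$.

\smallskip
\emph{Steering.} At the end of a flight we can move a block with unit amplitude from the mode $(k_1,c_1)$ to the mode $(k_1+\delta,c_3)$, provided that $|c_1|,|c_3|\leq C$ and $|c_3-c_1|\geq1/C$. To this end put $k_2=\delta$ and define $c_2$ by \eqref{eq-res}, so that $c_2-c_1=k_3(c_3-c_1)/\delta$. During the flight we add an auxiliary block in the mode $(k_2,c_2)$, placed so that the two blocks end in the same box. Its amplitude grows linearly from $0$ to a number of modulus $1$, whose phase is at our disposal. Because of the factor $\sqrt{k_2}$, the defect has norm at most $C\sqrt\delta$. Then we merge the two blocks.

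\smallskip
We can now describe the program. Let $R_1,R_2$ be the two halves of $Q$. On a free step of duration $1$ we interpolate linearly from $b^-\chi_{Q,\delta}$ to $b^-(\chi_{R_1,\delta}+\chi_{R_2,\delta})$. These functions differ on a set of measure $C\delta$, so (i) holds. We now have two blocks at rest.

After a flight of duration $1$, we steer the second block to the velocity $2e$, where $e$ is a unit vector. We let it fly for a time $2$ and steer it to rest. It is now in the mode $(1+2\delta,0)$ and occupies $R_1+(\xi_z,\xi_y)$, with $\xi_z,|\xi_y|\in[3,5]$. In particular it is disjoint from $R_1$. After another flight of duration $1$, we steer the first block to the mode $(1+\delta,c)$, where $c=2\xi_z\xi_y/|\xi_y|^2$. A flight of duration $|\xi_y|^2/(2\xi_z)$ displaces it by exactly $(\xi_z,\xi_y)$, so the two boxes coincide.

If $\iota=1$, we steer the first block to the mode $(1+2\delta,0)$ of the second. We choose the phase of the auxiliary block so that the second case of merging applies, which gives $|b^+|=\sqrt2$. If $\iota=2$, we merge the two blocks with each other (first case), obtaining a block with wavenumber $2+3\delta$ and velocity of size $\asymp1$. After a flight of duration $1$ we steer it to the mode $(2+4\delta,0)$, and $|b^+|=1$. In both cases, a last free step of duration $1$ replaces $\delta$ with $\delta'$ in the cutoff.

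Properties (ii) and (iv) can be read off the construction, as $\gamma\leq\delta^{-16}$. For (iii), note that all blocks stay in a ball of radius $C$, except for the auxiliary one. In each step there is at most one auxiliary block, and its $y$-projection moves along a segment of length at most $C/\delta$.
\end{proof}

\section{One stage of the cascade}\label{sec-stage}

We now turn a program into an approximate solution of the wave equation, in rescaled variables. Given $\lambda,M>0$, set
\[
 \RR(u):=\lambda^{-1}Lu+Mg(u).
\]

\begin{proposition}\label{prop-stage}
There exist $N_0\in\R$ and $N\geq|N_0|+2$, depending on $p$ but not on $n$, with the following property. Let $Q,Q',\iota,b^-,\delta'$ be as in Proposition~\ref{prop-program}, with $\delta$ small enough, and let
\begin{equation}\label{eq-range}
 \lambda\geq\delta^{-N},\qquad\delta^{N_0+1}\leq M\leq\delta^{N_0-1}.
\end{equation}
Then there are $S\in[1,C]$ and $u\in C^\infty([0,S]\times\R^n)$, supported in $\{|X|\leq\delta^{1-N}\}$, such that
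\begin{equation}\label{eq-stage}
 \|\RR(u)\|_{L^2([0,S]\times\R^n)}\leq C\sqrt\delta
\end{equation}
and
\[
 u=2\re\big(b^-\chi_{Q,\delta}e^{i\lambda z}\big)\ \text{ near }s=0,\qquad u=2\re\big(a^+\chi_{Q^+,\delta'}e^{i\lambda k^+z}\big)\ \text{ near }s=S.
\]
Here $Q^+$ is as in Proposition~\ref{prop-program}, $k^+=\iota(1+2\delta)$ and $|k^+a^+|^2=2(1+2\delta)$.
\end{proposition}

\begin{proof}
We use five large parameters,
\begin{equation}\label{eq-list}
 \alpha^{-1},\quad Z_1,\quad\kappa,\quad Z,\quad d^{-1}.
\end{equation}
Each is a negative power of $\delta$ (rounded to an integer in the case of $\kappa$). Their exponents will be chosen in this order, and $N$ after them. We write $P_l$ for any bound $C\delta^{-a}$ in which $a$ depends only on $p$ and on the exponents of the first $l$ parameters. Thus $P_0$ involves none of them. By Proposition~\ref{prop-program}(iii), integration over $Y$ does not introduce any dependence of $a$ on $n$.

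If $\alpha=\delta^{N_1}$, we define
\[
 N_0:=(p-3)N_1-13,\qquad\mu:=M\alpha^{2-p},\qquad\Gamma:=\beta\mu\alpha,\qquad m:=\mu m_0/\lambda.
\]
Then $Mg(u)=\mu\alpha^{-1}g(\alpha u)$, and \eqref{eq-range} gives $\delta^{-11}\leq\Gamma\leq\delta^{-15}$ for small $\delta$, whatever $N_1$ is. Take the program of Proposition~\ref{prop-program} with this $\Gamma$, and set
\[
 \vartheta_j:=k_j\big(z-c_j\cdot y+\tfrac12|c_j|^2s\big)+\frac{ms}{2k_j},\qquad v_0:=2\re\sum_jk_j^{-1/2}b_je^{i\lambda\vartheta_j}.
\]
The function $v_0$ is continuous along the program and has the required values at its endpoints. We shall correct it separately in the interior of each step $I$.

If the step is free, put $\sigma=0$ and $\Omega=1$. If it is active, put $\sigma=1$ and define $\Omega$ by $\vartheta_1+\vartheta_2-\vartheta_3=\Omega s$. This is possible by \eqref{eq-res}, and
\[
 \Omega=\frac{k_1k_2}{2k_3}|c_1-c_2|^2+O(m/\delta).
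\]
In both cases $1/C\leq\Omega\leq P_0$. The fast variable is $\theta:=\lambda\Omega s$.

\medskip
\emph{1. The effective equation.} Let
\[
 v:=v_0-\frac{2\sigma\beta\alpha}{m_0}\cos\theta\sum_j\frac{|b_j|^2}{k_j}.
\]
We claim that there is $v_1$, supported where the envelopes are, with $\lambda|v_1|+|\nabla_Xv_1|\leq P_0$ and
\begin{equation}\label{eq-model}
 \big\|\lambda^{-1}L(v+v_1)+\mu m_0v+\sigma\Gamma\cos\theta\,v^2\big\|_{L^2(I\times\R^n)}\leq C\sqrt\delta+P_0\alpha+P_1\lambda^{-1}.
\end{equation}
For a linear phase $\varphi$ put $\Sigma(\varphi):=2\varphi_s\varphi_z-|\nabla_y\varphi|^2$. Then
\begin{equation}\label{eq-wkb}
 L(be^{i\lambda\varphi})=\big(-\lambda^2\Sigma(\varphi)b+2i\lambda(\varphi_zb_s+\varphi_sb_z-\nabla_y\varphi\cdot\nabla_yb)+Lb\big)e^{i\lambda\varphi}.
\end{equation}
As $\Sigma(\vartheta_j)=m$, this gives
\[
 \lambda^{-1}Lv_0+\mu m_0v_0=2\re\sum_j2i\sqrt{k_j}\,(D_{c_j}b_j)e^{i\lambda\vartheta_j}+O(P_1/\lambda),
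\]
which proves the claim, with $v_1=0$, for a free step.

For an active step, we expand $\Gamma\cos\theta\,v_0^2$ into terms $be^{i\lambda\varphi}$ and divide them into three groups. The terms with $\varphi=\pm\vartheta_j$ add up to $2\re\sum_j2\sqrt{k_j}\,\gamma\mathcal Q_je^{i\lambda\vartheta_j}$. Together with the last display they give $2\re\sum_j2ie_je^{i\lambda\vartheta_j}$, whose norm is at most $C\sqrt\delta$.

The terms with $\varphi=\pm\Omega s$ are cancelled exactly by $\mu m_0(v-v_0)$. The other contributions of $v-v_0$, namely $\lambda^{-1}L(v-v_0)$ and $\Gamma\cos\theta\,(v^2-v_0^2)$, are $O(P_0\alpha)$.

Up to sign, the remaining phases are
\[
 2\vartheta_j\pm\Omega s,\qquad\vartheta_3+2\Omega s,\qquad\vartheta_l-2\Omega s,\qquad\vartheta_l+\vartheta_3\pm\Omega s,\qquad\vartheta_1-\vartheta_2\pm\Omega s,
\]
with $l=1,2$. We have $\Sigma(\varphi+\Omega s)=\Sigma(\varphi)+2\Omega\varphi_z$. Using the definition of $\Omega$ and the parallelogram law, we find that up to $O(m)$
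\[
 \Sigma(\vartheta_1-\vartheta_2)=-2\Omega k_3,\qquad\Sigma(\vartheta_1+\vartheta_3)=2\Omega k_2,\qquad\Sigma(\vartheta_2+\vartheta_3)=2\Omega k_1.
\]
Hence each remaining phase satisfies $|\Sigma(\varphi)|=4\Omega k_j+O(m)$ for some $j$, and so $|\Sigma(\varphi)|\geq\delta/C$. We let $v_1$ be the sum of the corresponding terms $be^{i\lambda\varphi}/(\lambda\Sigma(\varphi))$. By \eqref{eq-wkb}, $\lambda^{-1}Lv_1$ cancels the third group up to $O(P_0/\lambda)$. This proves \eqref{eq-model}.

\medskip
\emph{2. Averaging.} Take $\bar\psi$, $H_l$ and $\Phi$ from Proposition~\ref{prop-pump}, with $a=\mu/\Omega$. We have $\alpha|v|\leq P_0\alpha\leq1/2$, and $g$ is smooth away from $0$. So Taylor's formula and \eqref{eq-H} give
\begin{equation}\label{eq-taylor}
 \frac\mu\alpha\big(g(\bar\psi+\alpha v)-g(\bar\psi)\big)=\mu m_0v+\sigma\Gamma\cos\theta\,v^2+J+O(\Gamma\alpha|v|^3),
\end{equation}
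where $J:=\mu H_1'(\theta)v+\mu\alpha H_2'(\theta)v^2$. The function $J$ is a sum of at most $C$ terms $H_l'(\theta)be^{i\lambda\varphi}$, with $\|b\|_{C^2}\leq P_1$. By Proposition~\ref{prop-program}(ii), in each of them either $|\varphi_z|\geq\delta$ or $\varphi\in\{0,\pm\Omega s,\pm2\Omega s\}$. With such a term we associate, respectively, the corrector
\[
 -\frac{H_l(\theta)\,be^{i\lambda\varphi}}{2i\lambda\Omega\varphi_z}\qquad\text{or}\qquad-\frac{H_l(\theta)e^{i\lambda\varphi}}{2\Omega}\,\zeta(z/Z_1)\int_{-\infty}^zb(s,\xi,y)\,d\xi.
\]
Apply $\lambda^{-1}L$ to a corrector. The terms in which $H_l$ is not differentiated are $O(P_1/\kappa)$. The term in which $\partial_s$ falls on $H_l$ equals $-H_l'be^{i\lambda\varphi}$, up to an error. This error is $O(P_1/\lambda)$ in the first case. In the second it is $O(P_1/Z_1)$, because $\zeta(z/Z_1)=1$ on the support of $b$.

The sum $v_2$ of the correctors is real and supported in $\{|z|\leq2Z_1,\ y\in Y\}$. It satisfies $\kappa|v_2|+|\nabla_Xv_2|\leq P_1$ and
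\begin{equation}\label{eq-J}
 \|\lambda^{-1}Lv_2+J\|_{L^2(I\times\R^n)}\leq P_1Z_1^{-1/2}+P_2\kappa^{-1}+P_1\lambda^{-1}.
\end{equation}

\medskip
\emph{3. Adding the pump.} Let $U:=v+v_1+v_2+\alpha^{-1}\Phi(z,\theta)$, and note that $\lambda^{-1}L\Phi=2\Omega\Phi_{z\theta}$. For $|z|<2Z_1$, Proposition~\ref{prop-pump}(i) gives
\[
 \RR(U)=\lambda^{-1}L(v+v_1+v_2)+\frac\mu\alpha\big(g(\alpha U)-g(\bar\psi)\big).
\]
In this region $|\alpha U|\leq4$, and $\alpha U-(\bar\psi+\alpha v)=\Phi-\bar\psi+\alpha(v_1+v_2)$. Hence replacing $g(\alpha U)$ with $g(\bar\psi+\alpha v)$ changes $\RR(U)$ by at most $P_2(\kappa^{-1/2}+\lambda^{-1})$ in the $L^2$ norm over $s\in I$, $|z|<2Z_1$, $y\in Y$. After this replacement we apply \eqref{eq-taylor}, \eqref{eq-model} and \eqref{eq-J}. For $|z|>2Z_1$ we have $\RR(U)=\Omega\alpha^{-1}(2\Phi_{z\theta}+ag(\Phi))$, and Proposition~\ref{prop-pump}(ii) applies. Altogether,
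\begin{equation}\label{eq-U}
 \|\RR(U)\|_{L^2(I\times\R\times Y)}\leq C\sqrt\delta+P_0\alpha+P_1Z_1^{-1/2}+P_2\kappa^{-1/2}+P_3Z^{-1/2}+P_2\lambda^{-1}.
\end{equation}

\medskip
\emph{4. Localization.} Let $\chi(s,y):=\chi_{I\times Y,d}$ and $u:=v_0+\chi(U-v_0)$. Then $u=0$ unless $y\in Y$ and $|z|\leq2Z$. The part of this region where $\chi\neq1$ has measure at most $P_4d$. There we write
\[
 Lu=(1-\chi)Lv_0+\chi LU+(2\chi_s\partial_z-2\nabla_y\chi\cdot\nabla_y-\Delta_y\chi)(U-v_0).
\]
By the above formulas and Proposition~\ref{prop-pump}(iii), the functions $\lambda^{-1}Lv_0$, $\lambda^{-1}LU$, $Mg(u)$, $U-v_0$ and $\nabla_X(U-v_0)$ are all bounded by $P_4$. No $s$-derivative of $U-v_0$ occurs in the last term. Therefore $\|\RR(u)\|_{L^2(I\times\R^n)}$ exceeds the bound \eqref{eq-U} by at most $P_4d^{1/2}+P_5\lambda^{-1}$.

We now choose the exponents of the parameters \eqref{eq-list}, and then $N$, one after the other and so large that each term is at most $C\sqrt\delta$. The same choice ensures the hypotheses of Proposition~\ref{prop-pump}, the smallness conditions used above, and the bound on the support. All these exponents depend only on $p$.

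\medskip
\emph{5. Gluing and smoothing.} At the endpoints of each step $u=v_0$. The resulting function is thus Lipschitz along the whole program. Since $L$ is of first order in $s$, no singular terms appear in $Lu$ at the junctions, and \eqref{eq-stage} holds.

Extend $u$ as a constant function of $s$ beyond both ends. If the interval is enlarged by a sufficiently small amount, \eqref{eq-stage} still holds. The extension is the sum of a smooth function and of a Lipschitz function compactly supported in the original slab. We mollify the latter at a small scale. As $L$ commutes with mollification, this changes $\RR(u)$ arbitrarily little in $L^2$. A translation in $s$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{result}: parts (a) and (b)}\label{sec-ab}

Let $N_0,N$ be as in Proposition~\ref{prop-stage}. Given $\nu>0$, define
\begin{equation}\label{eq-omega}
 \omega:=\omega_0+\frac{2N_0+pN}{2(p-1)}\,\nu,
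\end{equation}
with $\omega_0$ as in \eqref{eq-omega0}. We fix $\nu$ so that
\begin{equation}\label{eq-nu}
 N\nu<1,\qquad1+2N\nu<\omega<n.
\end{equation}
Every small $\nu$ will do, since \eqref{eq-super} gives $1<\omega_0<n/2$.

\begin{proof}[Proof of Theorem~\ref{result}: part (a)]
Let $h_j:=2^{-j/(n+N\nu)}$ and $\delta_j:=h_j^\nu$, for $j\geq j_0$ with $j_0$ large. We shall connect a sequence of packets
\[
 W_j(X)=2\re\big(A_j\chi_{Q_j,\delta_j}(X)e^{iK_jz}\big).
\]
The box $Q_j$ has center $X_j=(z_j,y_j)$, side $\ell_j$ in the direction $z$, and longest transverse side $\rho_j$. For $j=j_0$ we take $\ell_j=h_j^{1+N\nu}$, all transverse sides equal to $h_j$, $K_j=h_j^{-\omega}$, and $A_j$ such that $K_j^2|A_j|^2|Q_j|=1$.

To pass from $j$ to $j+1$, we bisect the side $\ell_j$ if $\ell_j>h_j^{1+N\nu}$, and a longest transverse side otherwise. We put $\iota_j=2$ if $K_j<h_j^{-\omega}$, and $\iota_j=1$ otherwise. In accordance with Proposition~\ref{prop-stage}, we prescribe
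\[
 K_{j+1}=\iota_j(1+2\delta_j)K_j,\qquad K_{j+1}^2|A_{j+1}|^2|Q_{j+1}|=(1+2\delta_j)K_j^2|A_j|^2|Q_j|.
\]
The sequences $h_j^{1+N\nu}$ and $h_j^{-\omega}$ change by less than a factor $2$ at each step. Moreover $\prod_j(1+2\delta_j)\leq2$ and $|Q_j|=h_j^{n+N\nu}$, and the transverse sides lie in $[\rho_j/2,\rho_j]$. Hence, uniformly in $j_0$,
\[
 \ell_j\asymp h_j^{1+N\nu},\qquad\rho_j\asymp h_j,\qquad K_j\asymp h_j^{-\omega},\qquad K_j^2|A_j|^2|Q_j|\asymp1.
\]
Define
\[
 r_j:=\frac{\rho_j^2}{\ell_j}\asymp h_j^{1-N\nu},\qquad\lambda_j:=K_j\ell_j\asymp h_j^{1+N\nu-\omega},\qquad M_j:=\frac{\rho_j^2|A_j|^{p-2}}{\lambda_j}.
\]
By \eqref{eq-omega},
\[
 M_j\asymp h_j^{1+(p-1)\omega-n(p-2)/2-pN\nu/2}=\delta_j^{N_0}.
\]
In view of \eqref{eq-nu}, the conditions \eqref{eq-range} hold for all $j\geq j_0$ when $j_0$ is large.

We can thus apply Proposition~\ref{prop-stage} inductively, with $\delta=\delta_j$, $\delta'=\delta_{j+1}$ and $b^-=A_je^{iK_jz_j}/|A_j|$. Call $u_j$ and $S_j$ its output, put $s_{j+1}=s_j+r_jS_j$, and set
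\[
 w:=|A_j|\,u_j\Big(\frac{s-s_j}{r_j},\frac{z-z_j}{\ell_j},\frac{y-y_j}{\rho_j}\Big)\qquad\text{for }s_j\leq s\leq s_{j+1}.
\]
The final value determines $X_{j+1}$ and the phase of $A_{j+1}$. The function $w$ is smooth, and equals $W_j$ near $s=s_j$.

Let $f:=Lw+g(w)$, and let $f_j$ be its restriction to the $j$-th slab. In the rescaled variables $f_j=|A_j|\lambda_j\rho_j^{-2}\RR(u_j)$, so that
\begin{equation}\label{eq-fj}
 \iint|f_j|^2\leq C|A_j|^2\lambda_j^2\rho_j^{-4}\,r_j\ell_j\rho_j^{n-1}\,\delta_j\leq C\,\frac{\delta_j}{r_j}.
\end{equation}

The numbers $r_j$ and $\rho_j\asymp\delta_j^Nr_j$ decay geometrically, and $|X_{j+1}-X_j|\leq C\rho_j$. After a translation we may therefore assume that $s_j\to0$ and $X_j\to0$. On the support of $w$ in the $j$-th slab we then have $-s\asymp r_j$ and $|X|\leq C\delta_jr_j$. Since $t=s+z/2$ and $x_1=s-z/2$, it follows that, for $j_0$ large,
\begin{equation}\label{eq-supp}
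 -t\asymp r_j,\qquad|x|\leq2|t|
\end{equation}
there. If $t_0<0$ is close to $0$, then $w$, extended by zero, is a smooth solution of \eqref{eq-wave} on $[t_0,0)\times\R^n$. By \eqref{eq-fj}, \eqref{eq-supp} and H\"older's inequality,
\begin{equation}\label{eq-Lq}
 \|f_j\|_{L^q_tL^2_x}\leq C\delta_j^{1/2}r_j^{1/q-1},\qquad1\leq q\leq2.
\end{equation}
In particular $f\in L^1_tL^2_x$. As $|\EE_w'|\leq\|f\|\sqrt{2\EE_w}$, the energy is bounded, and $f\,\nabla_{t,x}w$ is integrable.

Next we multiply the equation by $w'=\frac12w_s+w_z$ and by $w'+\partial_1w=w_s$, and we integrate over $\{t>t_0,\ s<s_j\}$. Setting $\Theta_j:=\int\big(\frac12|\nabla_yW_j|^2+G(W_j)\big)dX$, we obtain for large $j$
\[
 \EE_w(t_0)+\iint fw'=\int|\partial_zW_j|^2dX+\tfrac12\Theta_j,\qquad(\EE_w-\MM_w)(t_0)+\iint fw_s=\Theta_j.
\]
Since $\delta_j\lambda_j\to\infty$, $M_j/\lambda_j\to0$ and $\ell_j\leq\rho_j$, we have
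\[
 \int|\partial_zW_j|^2dX\asymp1,\qquad\Theta_j\leq\frac C{(\delta_jK_j\rho_j)^2}+\frac{C|A_j|^{p-2}}{K_j^2}\leq\frac C{(\delta_j\lambda_j)^2}+\frac{CM_j}{\lambda_j}\to0.
\]
Let $j\to\infty$ and compare with \eqref{eq-enid} and \eqref{eq-momid}. We conclude that, as $t\uparrow0$, $\EE_w(t)$ has a positive limit while $\EE_w(t)-\MM_w(t)\to0$.

We may now move $t_0$ so close to $0$ that $\int_{t_0}^0\|f\|\,dt\leq\eta\sqrt{\EE_w(t_0)}$. The scaling $w\mapsto\Lambda^{2/(p-2)}w(\Lambda t,\Lambda x)$ multiplies both the energy and $(\int\|f\|\,dt)^2$ by $\Lambda^{2p/(p-2)-n}$. This exponent is not zero, so we can normalize the initial energy to $1$. We translate the time interval to $[0,T)$, and the bound on $\sqrt{\EE_w}$ follows from the bound on $\EE_w'$.

Finally, the energy is bounded and the supports shrink to a point, so $(w(t),w'(t))\rightharpoonup0$ in $\mathrm W\times L^2$ as $t\uparrow T$. Extending $w$ and $f$ by zero, we obtain an admissible weak solution.
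\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}: part (b)]
The right-hand side of \eqref{eq-Lq} is summable as soon as
\[
 \frac\nu2>(1-N\nu)\Big(1-\frac1q\Big),
\]
and this holds for $q$ close to $1$. It holds for $q=2$ if $\nu=1/(N+\frac12)$. This value of $\nu$ depends only on $p$. With it, $\omega/n\to\frac{p-2}{2(p-1)}\in(0,\frac12)$ as $n\to\infty$, so \eqref{eq-super} and \eqref{eq-nu} hold for all large $n$.
\end{proof}

\section{Proof of Theorem \ref{result}: parts (c), (d) and (e)}

From now on $w$ and $f$ are the functions just constructed, and constants may depend on them. We set
\[
 E_*:=1+\int_0^T(f,w')\,dt=\lim_{t\uparrow T}\EE_w(t)=\lim_{t\uparrow T}\MM_w(t)\geq(1-\eta)^2.
\]
Part (c) rests on the weak-strong uniqueness argument of Struwe (\cite{struwe}). We include it in order to cover the force and the exponents $p<3$.

\begin{proof}[Proof of Theorem~\ref{result}: part (c)]
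Let $u$ be admissible, $v=u-w$ and $t\leq t_1<T$. As $w$ is smooth and compactly supported on $[0,t_1]$,
\[
 \frac d{dt}\big[(u',w')+(\nabla u,\nabla w)\big]=\int\big(f-g(u)\big)w'\,dx+\int\big(f-g(w)\big)u'\,dx.
\]
Put $B(w,v):=G(w+v)-G(w)-g(w)v\geq|v|^p/C$. Combining the last identity with \eqref{eq-enineq} for $u$ and \eqref{eq-enid} for $w$, we get
\[
 \frac12\|v'(t)\|^2+\frac12\|\nabla v(t)\|^2+\int B(w,v)(t)\,dx\leq\int_0^t\!\!\int\big(g(w+v)-g(w)-g'(w)v\big)w'\,dx\,d\tau.
\]
If $p\geq3$, the last integrand is at most $C(|v|^2+|v|^p)$. Since $\|v(t)\|\leq\int_0^t\|v'\|$, Gr\"onwall's lemma gives $v=0$.

If $p<3$, let $\tilde B:=B(w,v)-G(v)$. The integrand equals $\partial_t\tilde B-v'\partial_v\tilde B$, and
\[
 |\partial_v\tilde B|=\Big|\int_0^v\big(g'(w+\xi)-g'(\xi)\big)d\xi\Big|\leq(p-1)|w|^{p-2}|v|.
\]
Therefore $\|v'(t)\|^2\leq C\int_0^t\|v\|\,\|v'\|$, and again $v=0$.

Thus $u=w$ on $[0,T)$, and $u(T)=u'(T)=0$ by weak continuity. The argument uses \eqref{eq-enineq} only on $[0,T)$. So a weak solution satisfying \eqref{eq-enid} on $[0,T]$ would have $0=\EE_u(T)=E_*$, which is impossible.
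\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}: part (d)]
Let $u$ be admissible and $t\geq T$. By (c), $\EE_u(t)\leq E_*$, and \eqref{eq-momid} at time $t$ would read $\MM_u(t)=E_*$. Then \eqref{eq-diff} would give $u(t)=0$, whence $\MM_u(t)=0$, a contradiction.
\end{proof}

For part (e) we need the following facts from \cite{TT}. Write
\[
 \WW(v):=\int_{\R^n}\Big(\frac12|\nabla v|^2+G(v)\Big)dx,\qquad\Av h(t):=\frac1\ep\int_t^\infty e^{-(\tau-t)/\ep}h(\tau)\,d\tau.
\]
The operator $\Av$ is a contraction of $L^1(\R^+)$, and $\Av h-h=\ep(\Av h)'$.

\begin{lemma}\label{lem-TT}
Let $f_\ep$ vanish for $t>1/\sqrt\ep$, with $\int_0^\infty e^{-t/\ep}\|f_\ep\|^2dt\leq\ep^3$. Then $F_\ep$ has a minimizer $w_\ep$ in $H^2_{\rm loc}([0,\infty);L^2)$ subject to \eqref{eq-ic}. The approximate energy $\EE_\ep:=\frac12\|w_\ep'\|^2+\Av^2\WW(w_\ep)$ is absolutely continuous on bounded intervals, and
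\begin{gather}
 \EE_\ep(0)\leq\tfrac12\|w_1\|^2+\WW(w_0)+C\sqrt\ep,\qquad\EE_\ep'=-\frac\ep2(3\Av+\Av^2)\|w_\ep''\|^2+\Av^2(f_\ep,w_\ep'),\label{eq-appen}\\
 w_\ep''=\Av^2\big(\Delta w_\ep-g(w_\ep)+f_\ep\big)\quad\text{in }\mathrm W'.\label{eq-rep}
\end{gather}
\end{lemma}

\noindent These are Proposition 4.1 and Lemmas 5.3, 5.5 and 6.5 of \cite{TT} (arXiv numbering), written in the original time variable. Their proofs use only the two stated conditions on $f_\ep$, which follow from Assumption~\ref{ass-f} for small $\ep$. The minimizer is unique by strict convexity.

From \eqref{eq-appen} we get $\EE_\ep(t)\leq C+C\max_{[0,1/\sqrt\ep]}\sqrt{\EE_\ep}$, so $\EE_\ep\leq C$. Using \eqref{eq-appen} again and the definition of $\EE_\ep$, we find, for every $t\geq0$,
\begin{equation}\label{eq-apriori}
 \|w_\ep'(t)\|\leq C,\qquad\int_{t+\ep}^{t+2\ep}\WW(w_\ep)\,d\tau\leq C\ep,\qquad\ep\int_\ep^\infty\|w_\ep''\|^2d\tau\leq C.
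\end{equation}
The new ingredient is the next lemma. It says that, in the limit, the scheme cannot dissipate more momentum than energy.

\begin{lemma}\label{lem-mom}
Let $\MM_\ep:=-(w_\ep',\partial_1w_\ep)$. The norms $\|\nabla w_\ep(t)\|$ are bounded on compact subsets of $(0,\infty)$, uniformly for small $\ep$. Moreover, for every nonnegative $\varphi\in C_0^\infty(0,\infty)$, as $\ep\downarrow0$,
\begin{equation}\label{eq-mono}
 -\int\varphi'\,(\EE_\ep-\MM_\ep)\,dt\leq\int\varphi\,(f_\ep,w_\ep'+\partial_1w_\ep)\,dt+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $v=w_\ep$. Varying $F_\ep$ in the direction $e^{t/\ep}\xi$ gives
\begin{equation}\label{eq-EL}
 \int\Big[(v'',\ep^2\xi''+2\ep\xi'+\xi)+(\nabla v,\nabla\xi)+\int g(v)\xi\,dx-(f_\ep,\xi)\Big]dt=0
\end{equation}
for all $\xi\in H^2_tL^2_x\cap L^2_tH^1_x\cap L^p_{t,x}$ with compact support in $t\in(0,\infty)$.

Let $\partial^h$ be the difference quotient in time, and take $\xi=-\partial^{-h}(\varphi\,\partial^hv)$. The term containing $g$ is nonnegative by monotonicity, and so is the term $\ep^2\varphi\|\partial^hv''\|^2$. We drop both, integrate by parts in the others, and let $h\to0$. This gives
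\[
 \int\varphi\|\nabla v'\|^2dt\leq\int(\varphi+3\ep\varphi'+2\ep^2\varphi'')\|v''\|^2dt+C_\varphi\sup_t\|v'\|^2-\int\big(f_\ep,(\varphi v')'\big)dt.
\]
By \eqref{eq-apriori} and Assumption~\ref{ass-f}, it follows that
\begin{equation}\label{eq-grad}
 \ep\int\varphi\|\nabla v'\|^2dt\leq\ep\int\varphi\|v''\|^2dt+o(1)\leq C_\varphi.
\end{equation}
In particular $\|\nabla v(t)-\nabla v(\tau)\|$ is locally bounded for $|t-\tau|\leq2\ep$. Together with \eqref{eq-apriori}, this proves the first claim.

Next take $\xi=\varphi\,d_h$ in \eqref{eq-EL}, where $d_h(t,x):=v(t,x_1+h,y)-v(t,x)$. By convexity and translation invariance, the quantities $(v'',d_h'')$, $(\nabla v,\nabla d_h)$ and $\int g(v)d_h\,dx$ are nonpositive. The sum of the remaining terms of \eqref{eq-EL} is therefore nonnegative. We divide it by $h$ and let $h\to0$ from both sides, which \eqref{eq-grad} allows. We obtain
\[
 \int\Big[\big(v'',(\varphi+2\ep\varphi'+\ep^2\varphi'')\partial_1v+(2\ep\varphi+2\ep^2\varphi')\partial_1v'\big)-\varphi\,(f_\ep,\partial_1v)\Big]dt=0.
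\]
Since $(v',\partial_1v')=0$, we have $\int\varphi\,(v'',\partial_1v)=\int\varphi'\MM_\ep$. Hence, by \eqref{eq-apriori} and \eqref{eq-grad},
\begin{align*}
 \int\varphi'\MM_\ep\,dt&=-2\ep\int\varphi\,(v'',\partial_1v')\,dt+\int\varphi\,(f_\ep,\partial_1v)\,dt+o(1)\\
 &\leq2\ep\int\varphi\|v''\|^2dt+\int\varphi\,(f_\ep,\partial_1v)\,dt+o(1).
\end{align*}
On the other hand, each term in the formula for $\EE_\ep'$ is bounded in $L^1(\R^+)$. Since $\Av h-h=\ep(\Av h)'$, the averages can be removed at the price of errors that vanish as distributions:
\[
 -\int\varphi'\EE_\ep\,dt=-2\ep\int\varphi\|v''\|^2dt+\int\varphi\,(f_\ep,v')\,dt+o(1).
\]
The sum of the last two relations is \eqref{eq-mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}: part (e)]
Take any sequence $\ep\downarrow0$. Along a subsequence, $w_\ep\to u$ weakly in $H^1_{\rm loc}([0,\infty);L^2)$ and, by \eqref{eq-apriori} and Rellich's theorem, almost everywhere. We may also assume that $\EE_\ep\to\bar\EE$ and $\MM_\ep\to\bar\MM$ weakly$^*$ in $L^\infty_{\rm loc}(0,\infty)$. Since $\Av^2\WW(w_\ep)$ is bounded, $\EE_\ep-\EE_{w_\ep}\to0$ as distributions. By lower semicontinuity and \eqref{eq-diff},
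\begin{equation}\label{eq-lsc}
 \EE_u\leq\bar\EE,\qquad\EE_u-\MM_u\leq\bar\EE-\bar\MM\qquad\text{a.e.}
\end{equation}

The functions $g(w_\ep)$ are locally bounded in $L^{p/(p-1)}$, so they converge weakly to $g(u)$. Passing to the limit in \eqref{eq-EL}, we see that $u$ solves \eqref{eq-wave}. By \eqref{eq-rep}, $\|w_\ep''\|_{\mathrm W'}\leq C(1+\Av^2\|f_\ep\|)$, which is equi-integrable on bounded intervals. So the conditions \eqref{eq-ic} pass to the limit as well. Finally, $(f_\ep,w_\ep')\rightharpoonup(f,u')$ in $L^1(\R^+)$, and \eqref{eq-appen} yields
\[
 \bar\EE(t)\leq1+\int_0^t(f,u')\,d\tau\qquad\text{for a.e. }t.
\]
Thus $u$ is an admissible weak solution, and $u=w$ on $[0,T]$ by part (c).

For $t<T$ the right-hand side above equals $\EE_w(t)$, so $\bar\EE=\EE_w$ on $(0,T)$. Hence $w_\ep'$ and $\nabla w_\ep$ converge strongly in $L^2_{\rm loc}((0,T);L^2)$, and $\bar\MM=\MM_w$ on $(0,T)$. By part (a), $\bar\EE-\bar\MM$ tends to $0$ as $t\uparrow T$.

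By Lemma~\ref{lem-mom}, $(\bar\EE-\bar\MM)'\leq C\|f\|$ in the sense of distributions on each compact subinterval of $(0,\infty)$, including those that contain $T$. Since $\|f\|$ is integrable and vanishes after $T$, we get $\bar\EE-\bar\MM\leq0$ a.e.\ on $(T,\infty)$. By \eqref{eq-lsc} and \eqref{eq-diff}, $u=0$ there. Thus $u=w$. As the limit does not depend on the sequence, the whole family converges.
\end{proof}

\section{Examples}

We conclude with the two most familiar cases. In both the nonlinearity is a polynomial, so the force is of class $C^\infty$ away from the point $(T,0)$.

\bigskip
\noindent\textbf{1. The septic equation in three dimensions.} For $w''=\Delta w-w^7+f$ in $\R^3$ we have $p=8$ and $\omega_0=8/7$. At distance $h$ from the time of extinction, the packet has diameter about $h$, frequency about $h^{-8/7}$ and amplitude about $h^{-5/14}$, up to factors $h^{O(\nu)}$. The amplitude exceeds the self-similar size $h^{-1/3}$.

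\bigskip
\noindent\textbf{2. The cubic equation.} For $w''=\Delta w-w^3+f$, Theorem~\ref{result} applies in every dimension $n\geq5$, with $\omega_0=(n-1)/3$. For $n\geq n_0(4)$ the force is square integrable. All the hypotheses of the existence theorem of \cite{TT} are then satisfied, and the solution it provides vanishes identically for $t\geq T$.

\begin{thebibliography}{99}
\bibitem{ABC} D. Albritton, E. Bru\`e, M. Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations, \emph{Ann. of Math.} 196 (2022), 415--455.
\bibitem{ABDP} J.A. Armstrong, N. Bloembergen, J. Ducuing, P.S. Pershan, Interactions between light waves in a nonlinear dielectric, \emph{Phys. Rev.} 127 (1962), 1918--1939.
\bibitem{BD} E. Bru\`e, C. De Lellis, Anomalous dissipation for the forced 3D Navier--Stokes equations, \emph{Comm. Math. Phys.} 400 (2023), 1507--1533.
\bibitem{CIP} M. Cadiot, A.D. Ionescu, S. Palasek, Finite-time blow-up for the real-valued defocusing energy-supercritical NLW, arXiv:2610.06678.
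\bibitem{CL} A. Cheskidov, X. Luo, Anomalous dissipation, anomalous work, and energy balance for the Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 53 (2021), 3856--3887.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010), 39--113.
\bibitem{degiorgi} E. De Giorgi, Conjectures concerning some evolution problems, \emph{Duke Math. J.} 81 (1996), 255--268.
\bibitem{grillakis} M. Grillakis, Regularity and asymptotic behaviour of the wave equation with a critical nonlinearity, \emph{Ann. of Math.} 132 (1990), 485--509.
\bibitem{HMR} J.K. Hunter, A. Majda, R. Rosales, Resonantly interacting, weakly nonlinear hyperbolic waves II, \emph{Stud. Appl. Math.} 75 (1986), 187--226.
\bibitem{IMM} S. Ibrahim, M. Majdoub, N. Masmoudi, Well- and ill-posedness issues for energy supercritical waves, \emph{Anal. PDE} 4 (2011), 341--367.
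\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, Coherent and focusing multidimensional nonlinear geometric optics, \emph{Ann. Sci. \'Ecole Norm. Sup.} 28 (1995), 51--113.
\bibitem{lebeau} G. Lebeau, Perte de r\'egularit\'e pour les \'equations d'ondes sur-critiques, \emph{Bull. Soc. Math. France} 133 (2005), 145--157.
\bibitem{lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.
\bibitem{MP} E. Mainini, D. Percivale, On the weighted inertia-energy approach to forced wave equations, arXiv:2305.00731.
\bibitem{QZ} P. Qu, M. Zhang, Sharp non-uniqueness of weak solutions to the semilinear wave equation, arXiv:2609.15442.
\bibitem{segal} I.E. Segal, The global Cauchy problem for a relativistic scalar field with power interaction, \emph{Bull. Soc. Math. France} 91 (1963), 129--135.
\bibitem{ST1} E. Serra, P. Tilli, Nonlinear wave equations as limits of convex minimization problems: proof of a conjecture by De Giorgi, \emph{Ann. of Math.} 175 (2012), 1551--1574.
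\bibitem{ST2} E. Serra, P. Tilli, A minimization approach to hyperbolic Cauchy problems, \emph{J. Eur. Math. Soc.} 18 (2016), 2019--2044.
\bibitem{SWZ} F. Shao, D. Wei, Z. Zhang, On blow-up for the supercritical defocusing nonlinear scalar wave equation, arXiv:2610.19757.
\bibitem{SS} J. Shatah, M. Struwe, Well-posedness in the energy space for semilinear wave equations with critical growth, \emph{Int. Math. Res. Not.} (1994), 303--309.
\bibitem{stefanelli} U. Stefanelli, The De Giorgi conjecture on elliptic regularization, \emph{Math. Models Methods Appl. Sci.} 21 (2011), 1377--1394.
\bibitem{strauss} W.A. Strauss, On weak solutions of semi-linear hyperbolic equations, \emph{An. Acad. Brasil. Ci\^enc.} 42 (1970), 645--651.
\bibitem{struwe} M. Struwe, On uniqueness and stability for supercritical nonlinear wave and Schr\"odinger equations, \emph{Int. Math. Res. Not.} (2006), Art. ID 76737.
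\bibitem{tao1} T. Tao, Finite-time blowup for a supercritical defocusing nonlinear wave system, \emph{Anal. PDE} 9 (2016), 1999--2030.
\bibitem{tao2} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016), 601--674.
\bibitem{TT} L. Tentarelli, P. Tilli, De Giorgi's approach to hyperbolic Cauchy problems: the case of nonhomogeneous equations, \emph{Comm. Partial Differential Equations} 43 (2018), 677--698; arXiv:1709.09111.
\end{thebibliography}

\end{document}
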